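\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\He}{\mathrm{He}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\setlist[enumerate,1]{label=(\arabic*),ref=(\arabic*)}
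\setlist[enumerate,2]{label=(\alph*),ref=(\alph*)}

\begin{document}

\title{The moment problem on Wiener chaos and Berg-Urbanik semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which polynomials in finitely or infinitely many Gaussian variables are determined by their moments. Berg (1988) treated the powers of one Gaussian variable, and Slud (1993) obtained a partial classification in finitely many variables. We prove that a Gaussian polynomial $Y$ is moment determinate if and only if its degree is at most four and one of the two series $\sum_n 1/\|Y_+\|_n$ and $\sum_n 1/\|Y_-\|_n$ diverges. In the critical degree four we also express this condition through the kernels of $Y$. The main step is a dimension-free estimate showing that the lighter tail of a quartic polynomial with a semidefinite leading form is governed by a Berg-Urbanik semigroup at time $3/2$. The resulting converse of Carleman's criterion resembles the ones Patie and Vaidyanathan obtained for those semigroups. As consequences, a polynomial $P$ of degree at most four in finitely many Gaussian variables is determinate exactly when $P(w)/(1+|w|^2)$ is bounded on one side, and the Hermite distribution of order $q$ is determinate exactly when $q\in\{1,2,4\}$.
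\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Hamburger moment problem for \emph{Gaussian polynomials}, by which we mean random variables with a finite Wiener chaos expansion
\begin{equation}\label{eq:Y}
Y=\sum_{j=0}^d I_j(f_j),\qquad f_d\neq 0,\quad d\geq 1,
\end{equation}
where $I_j$ is the multiple Wiener-It\^o integral of order $j$. They include all non-constant polynomials in finitely many Gaussian variables, as well as the limits in the non-central limit theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu}. Their moments are finite and are given by diagram formulas. To exploit these formulas one often has to know that the moments characterize the law, see for instance \cite{NR}.

For $d\leq 2$ they do, because $Y$ has an exponential moment. Berg \cite{Berg88} proved that, for a standard Gaussian variable $w$, the power $w^d$ is determinate only for $d\in\{1,2,4\}$. Slud \cite{Slud} then asked which polynomials in finitely many Gaussian variables are determinate. He proved determinacy for $d=4$ when the support of the law is not the whole line. He proved indeterminacy for odd $d\geq 3$, for even $d\geq 6$ when the polynomial attains a finite minimum, and for some further polynomials of even degree. To our knowledge the classification has not been completed since, either in finite or in infinite dimension. The difficulty lies in degree four. There the absolute moments of $Y$ grow like $(n!)^2$, so that Carleman's condition fails on the line but holds on a half-line, and the answer depends on the lighter of the two tails.

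The same critical growth occurs in the work of Berg \cite{Berg05} on the product convolution semigroup with moments $(n!)^t$, which is determinate precisely up to time $t=2$. More generally, Berg attached to each Bernstein function $\phi$ a semigroup $(\nu^\phi_t)_{t\geq0}$ of probability measures on $[0,\infty)$ with
\begin{equation}\label{eq:BU}
\M_{\nu_t^\phi}(n)=\int_0^\infty x^n\nu_t^\phi(dx)=\Big(\prod_{k=1}^n\phi(k)\Big)^t .
\end{equation}
Patie and Vaidyanathan \cite{PV} named these the Berg-Urbanik semigroups and estimated the time at which they become indeterminate. Their idea is to let the single function $\phi$ control both sides of the problem. It gives the Carleman series $\sum_n\phi^{-t/2}(n)$, while its inverse gives the tail of the density. Since that tail is then regular, convergence of the series can be turned into indeterminacy.

A similar picture holds on Wiener chaos, where no Bernstein function is given in advance. We show that a quartic Gaussian polynomial with a non-negative leading form has one. Up to a term of exponential type, the moments of its negative part are comparable to those of $\nu^\phi_{3/2}$, and $\phi$ can be computed from $f_3$ and $f_4$. From this we deduce a lower bound for the density in terms of the inverse of $\phi$, and hence indeterminacy when $\sum_n\phi^{-3/2}(n)<\infty$. When the series diverges, the concavity of $\phi$ supplies the regularity required by a theorem of Volberg \cite{Volberg} on asymmetric weights, and we obtain determinacy. The outcome is Theorem~\ref{thm:main}, a necessary and sufficient condition valid in every degree and every dimension.

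Section~\ref{sec:main} contains this classification, two of its consequences, and the moment and density estimates on which it rests. Section~\ref{sec:examples} gives examples, and the proofs are collected in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

We first fix notation, referring to \cite{Janson} for background. Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. We write $|\cdot|$ for the norms of $\HH$ and of its tensor powers, and $\|\cdot\|_u$ for the norm of $\Leb^u(\P)$. The kernels $f_j\in\HH^{\otimes j}$ in \eqref{eq:Y} are symmetric, and $I_j(e^{\otimes j})=\He_j(W(e))$ for $|e|=1$, where $\He_j$ is the monic Hermite polynomial. Thus $\|Y\|_2^2=\sum_j j!\,|f_j|^2$. We call $d$ the \emph{degree} of $Y$ and
\[
a(h)=\langle f_d,h^{\otimes d}\rangle,\qquad h\in\HH,
\]
its \emph{leading form}. By polarization, $a$ is not identically zero. If $\HH=\R^N$, then $Y=P(w)$ for a standard Gaussian vector $w$ and a polynomial $P$ of degree $d$, and $a$ is the homogeneous part of $P$ of degree $d$. Hypercontractivity gives, see \cite[Chapters 5 and 6]{Janson},
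\begin{equation}\label{eq:hyper}
\|Y\|_u\leq C_d\,u^{d/2}\|Y\|_2\quad(u\geq2),\qquad \P(|Y|>r^d)\leq Ce^{-cr^2}\quad(r\geq0),
\end{equation}
where $C_d$ depends only on $d$, and $c,C>0$ depend on $Y$.

A random variable with finite moments is \emph{determinate} if no other law on $\R$ has the same moments. We use three classical results, for which see \cite{Akhiezer,Schmudgen}. By Carleman's criterion, $Y$ is determinate if $\sum_n\|Y\|_{2n}^{-1}=\infty$. By Krein's criterion, $Y$ is indeterminate if it has a density $p$ with
\begin{equation}\label{eq:Krein}
\int_\R\frac{\log p(y)}{1+y^2}\,dy>-\infty .
\end{equation}
By a theorem of M.~Riesz, a law $\mu$ is determinate if and only if the polynomials are dense in $\Leb^2((1+x^2)\mu(dx))$.

Finally, $\B$ denotes the set of Bernstein functions
\[
\phi(u)=\mathsf k+\mathsf d u+\int_0^\infty(1-e^{-uy})\Pi(dy),\qquad \mathsf k,\mathsf d\geq0,\quad \int_0^\infty(1\wedge y)\Pi(dy)<\infty .
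\]
Every $\phi\in\B$ is non-decreasing and concave, so $u\mapsto\phi(u)/u$ is non-increasing.

\subsection{The moment problem for Gaussian polynomials}\label{subsec:classification}

With $Y_\pm=\max(\pm Y,0)$ and the convention $1/0=\infty$, define the one-sided Carleman series
\[
\Sigma_+(Y)=\sum_{n=1}^\infty\frac1{\|Y_+\|_n},\qquad \Sigma_-(Y)=\sum_{n=1}^\infty\frac1{\|Y_-\|_n}.
\]
For $d=4$ and an orthonormal basis $(e_k)$ of $\HH$, let
\[
B=f_3+4\sum_k W(e_k)\,f_4(e_k,\cdot,\cdot,\cdot).
\]
This is a square integrable random element of $\HH^{\otimes3}$, equal to $1/6$ times the third Malliavin derivative of $Y$. When $a\geq0$ we set
\begin{equation}\label{eq:rho}
\rho(u)=\E\sup_{|h|^2\leq u}\big(\langle B,h^{\otimes3}\rangle-a(h)\big)\in[0,\infty),\qquad u>0 .
\end{equation}
Replacing $Y$ by $-Y$ does not affect determinacy, so the four cases below cover all Gaussian polynomials. All of these have a density, see Theorem~\ref{thm:density}.

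\begin{theorem}\label{thm:main}
A Gaussian polynomial $Y$ of degree $d\geq1$ is determinate if and only if
\[
d\leq4\qquad\text{and}\qquad\max\big(\Sigma_+(Y),\Sigma_-(Y)\big)=\infty .
\]
More precisely, the following hold.
\begin{enumerate}
\item\label{main:1} If $d\leq2$, then both series diverge and $Y$ is determinate.
\item\label{main:2} If $d=3$, or if $d=4$ and $a$ takes both signs, then both series converge and $Y$ is indeterminate.
\item\label{main:3} If $d=4$ and $a\geq0$, then $\Sigma_+(Y)<\infty$ and the following are equivalent:
\begin{enumerate}
\item\label{eq:a} $Y$ is determinate;
\item\label{eq:b} $\Sigma_-(Y)=\infty$;
\item\label{eq:c} $\displaystyle\int_1^\infty\frac{du}{u+\rho(u)}=\infty$;
\item\label{eq:d} the density of $Y$ does not satisfy Krein's condition \eqref{eq:Krein}.
\end{enumerate}
\item\label{main:4} If $d\geq5$, then $Y$ is indeterminate.
\end{enumerate}
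\end{theorem}

\begin{remark}
In \ref{main:4} we construct a second law with the same moments which is absolutely continuous with respect to the law of $Y$. For $Y\geq0$, determinacy among laws on $[0,\infty)$ is therefore also equivalent to $d\leq4$.
\end{remark}

The proof is given in Section~\ref{subsec:proof-main}. Item \ref{main:1} is classical. In finitely many variables, the case of odd degree and parts of the case of even degree are the results of Slud recalled above. The main new statement is \ref{main:3}. Condition \ref{eq:c} shows in particular that the kernels $f_0,f_1,f_2$ have no influence on the determinacy of a quartic polynomial.

In finitely many variables the criterion becomes a growth condition, which completes the solution of Slud's problem.

\begin{corollary}\label{cor:finite}
Let $P$ be a non-constant real polynomial on $\R^N$ and let $w$ be a standard Gaussian vector. Then $P(w)$ is determinate if and only if $\deg P\leq4$ and the function $x\mapsto P(x)/(1+|x|^2)$ is bounded above or bounded below on $\R^N$.
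\end{corollary}

Thus in finite dimension a determinate Gaussian polynomial has an exponential moment on at least one side. Example~\ref{ex:threshold} shows that this is no longer true in infinite dimension.

The second consequence concerns the limit laws of \cite{DM,Taqqu}. For $q\geq1$ and $H\in(\frac12,1)$, the \emph{Hermite distribution} of order $q$ and Hurst index $H$ is, up to a positive scale factor, the law of $Z_{q,H}=I_q(f)$, where $\HH=\Leb^2(\R)$ and
\begin{equation}\label{eq:Hermite}
f(y_1,\ldots,y_q)=\int_0^1\prod_{i=1}^q(t-y_i)_+^{\alpha-1}\,dt,\qquad\alpha=\frac12-\frac{1-H}{q}.
\end{equation}
The orders $q=1$ and $q=2$ give the Gaussian and the Rosenblatt laws.

\begin{corollary}\label{cor:Hermite}
For every $H\in(\frac12,1)$, the variable $Z_{q,H}$ is determinate if and only if $q\in\{1,2,4\}$.
\end{corollary}

\subsection{The Bernstein function of a quartic Gaussian polynomial}\label{subsec:Bernstein}

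The next result is the bridge between Wiener chaos and the semigroups \eqref{eq:BU}. We write $x_n\asymp y_n$ if $x_n/y_n$ is bounded above and below by positive constants.

\begin{theorem}\label{thm:Bernstein}
Let $Y$ be a Gaussian polynomial of degree four with $a\geq0$ and $\|Y\|_2=1$.
\begin{enumerate}
\item\label{B:1} For every real $u\geq2$,
\begin{equation}\label{eq:two-sided}
\tfrac1{97}\big(u+\rho(u)\big)\leq u+\|Y_-\|_u\leq151\big(u+\rho(u)\big).
\end{equation}
\item\label{B:2} There is $\phi\in\B$ such that $\frac12(u+\rho(u))^{2/3}\leq\phi(u)\leq2(u+\rho(u))^{2/3}$ for all $u>0$. Consequently, with universal constants,
\begin{equation}\label{eq:comparison}
n+\|Y_-\|_n\asymp\phi^{3/2}(n)\asymp\big(\M_{\nu^\phi_{3/2}}(n)\big)^{1/n},\qquad n\geq2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \ref{eq:c} of Theorem~\ref{thm:main} now reads $\sum_n\phi^{-3/2}(n)=\infty$. This is the series that appears in \cite{PV} for $\nu_t^\phi$ at time $t=3$. The time $3/2$ in \eqref{eq:comparison} cannot be lowered, since $Y=w_1^4+w_2^3$ has $\|Y_-\|_n\asymp n^{3/2}$, while a Bernstein function grows at most linearly.
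\end{remark}

We prove this in Section~\ref{subsec:proof-Bernstein}. Two-sided estimates for $\|Y\|_u$ are due to Lata\l a \cite{Latala} and to Adamczak and Wolff \cite{AW}. In the present situation they are dominated by the heavier tail and do not determine the order of $\|Y_-\|_u$. Our upper bound is a one-sided form of Borell's isoperimetric argument for Gaussian chaos, see \cite{Ledoux}. Our lower bound uses a random Cameron-Martin shift followed by H\"older's inequality, as in Wang's Harnack inequality \cite{Wang}. Two signs in the shift are chosen so that the cubic and quartic terms are damped by the same factor.

\subsection{Lower bounds for densities}\label{subsec:density}

To apply Krein's criterion we have to pass from moments to densities. Put $\pi(y)=1$ if $d$ is odd, and $\pi(y)=\P(Y\leq y)$ if $d$ is even.

\begin{theorem}\label{thm:density}
Let $Y$ be a Gaussian polynomial of degree $d\geq1$ whose leading form takes a positive value. Then $Y$ has a density $p$ with the following properties, in which $C$ depends on $Y$.
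\begin{enumerate}
\item\label{D:1} For all $y\in\R$,
\begin{equation}\label{eq:density}
p(y)\geq C^{-1}\,\pi(y)^C\exp\big(-C|y|^{2/d}\big).
\end{equation}
\item\label{D:2} Let $Y$ and $\phi$ be as in Theorem~\ref{thm:Bernstein}, and let $\varphi$ be the inverse of $\phi$. If $\sum_n\phi^{-3/2}(n)<\infty$, then for all large $x$,
\begin{equation}\label{eq:density-left}
p(-x)\geq\exp\big(-C\varphi(Cx^{2/3})\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Under a shape assumption on $\phi$, it is shown in \cite{PV} that the density of $\nu_t^\phi$ is asymptotic to an explicit factor times $\exp(-t\int_{\phi(0)}^{x^{1/t}}\varphi(r)\,dr/r)$. The bound \eqref{eq:density-left} resembles that formula, with $t=3/2$. It is much less precise, but it suffices for the moment problem.
\end{remark}

The proof is in Section~\ref{subsec:proof-density}. It conditions on all Gaussian coordinates but one. The use of Krein's criterion for Gaussian polynomials goes back to \cite{Slud}. Minchev \cite{Minchev} recently combined that criterion with a single smooth coordinate to prove a conjecture of Bertoin and Yor on exponential functionals.

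\section{Examples}\label{sec:examples}

Throughout this section $w_0,w_1,\ldots$ are independent standard Gaussian variables.

\begin{example}
By Corollary~\ref{cor:finite}, the variables
\[
w_1^4+w_2,\qquad w_1^4-w_2^2,\qquad w_1^4+w_1^2w_2
\]
are determinate, although each of them has support $\R$ and violates Carleman's condition. For the last one, note that $x_1^4+x_1^2x_2\geq-x_2^2/4$. On the other hand $w_1^4+w_1w_2^2$ is indeterminate, because at $(x_1,x_2)=(-r^{2/3}/2,r)$ the polynomial equals $-\frac7{16}r^{8/3}$. All four have the same leading form.

In finite dimension an element $I_4(f)$ of the fourth chaos equals $a(w)$ plus a polynomial of degree at most two. It is therefore determinate if and only if $a$ is semidefinite.
\end{example}

\begin{example}\label{ex:threshold}
For $\kappa>0$ let $\delta_k=k^{-1}\log^{\kappa-1}(k+1)$ and
\[
Y=AS,\qquad A=w_0^2-1,\qquad S=\sum_{k=1}^\infty\delta_k(w_k^2-1).
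\]
This is an element of the fourth chaos with leading form $h_0^2\sum_k\delta_kh_k^2\geq0$. We claim that
\begin{equation}\label{eq:example}
\|Y_-\|_n\asymp n\log^\kappa n,\qquad n\geq2 .
\end{equation}
Write $S=S'+S''$, where $S'$ collects the terms with $k\leq n$, and let $L_n=\sum_{k\leq n}\delta_k\asymp\log^\kappa n$. We have $S'\geq-L_n$. Since $\E e^{-\lambda(w_1^2-1)}\leq e^{\lambda^2}$ for $\lambda\geq0$, the lower tail of $S''$ is sub-Gaussian, and
\[
\|S''_-\|_n\leq C\Big(n\sum_{k>n}\delta_k^2\Big)^{1/2}\leq C\log^{\kappa-1}n .
\]
In the other direction, conditional Jensen's inequality and the event $\{|w_k|\leq\frac12\text{ for }1\leq k\leq n\}$ give $\|S_-\|_n\geq\|S'_-\|_n\geq\frac34L_n\P(|w_1|\leq\frac12)$. Hence $\|S_-\|_n\asymp\log^\kappa n$. Now $Y_-=A_+S_-+A_-S_+$, with $\|A_+\|_n\asymp n$ and $\|A_-S_+\|_n\leq\|S\|_n\leq Cn$. By independence, \eqref{eq:example} follows.

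By Theorem~\ref{thm:main}, $Y$ is determinate if and only if $\kappa\leq1$. For $\kappa\leq1$ we obtain a determinate variable with $\E e^{\lambda Y}=\infty$ for every real $\lambda\neq0$. For $\kappa>1$ we obtain an indeterminate element of the fourth chaos with a semidefinite leading form. Neither phenomenon can occur in finite dimension.
\end{example}

\begin{example}
Let $\Phi$ be the massive Gaussian free field on $\R^2$, let $Q$ be a real polynomial of even degree $d\geq2$ with positive leading coefficient, and let $V=\int_{[0,1]^2}{:}Q(\Phi(x)){:}\,dx$. This is a Gaussian polynomial of degree $d$, and $\E e^{-V}<\infty$ by Nelson's estimate, see \cite[Chapter V]{Simon}. Hence $\|V_-\|_n\leq Cn$, and $V$ is determinate if and only if $d\leq4$. In particular, the law of the $\Phi^4_2$ interaction under the free field is characterized by its moments among all laws on $\R$.
\end{example}

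\section{Proofs of main results}\label{sec:proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line and may depend on $Y$.

\subsection{Proof of Theorem \ref{thm:Bernstein}}\label{subsec:proof-Bernstein}

Put $\theta(u)=u+\rho(u)$. This function is increasing. For $\lambda\geq1$, the assumption $a\geq0$ gives
\[
\langle B,(\sqrt\lambda h)^{\otimes3}\rangle-a(\sqrt\lambda h)\leq\lambda^{3/2}\big(\langle B,h^{\otimes3}\rangle-a(h)\big),
\]
and therefore
\begin{equation}\label{eq:scaling}
\theta(\lambda u)\leq\lambda^{3/2}\theta(u),\qquad\lambda\geq1,\quad u>0 .
\end{equation}

We first prove \eqref{eq:two-sided} for $\HH=\R^N$, allowing $f_4=0$. Let $\gamma$ be the standard Gaussian measure on $\R^N$ and write $Y=P(w)$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
P(x+h)=\sum_{k=0}^2\langle T_k(x),h^{\otimes k}\rangle+\langle B(x),h^{\otimes3}\rangle+a(h),
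\end{equation}
where $T_k=\nabla^kP/k!$ and $B(x)=f_3+4f_4(x,\cdot,\cdot,\cdot)$. The tensor $T_k(w)$ has the chaos expansion $\sum_{j\geq k}\binom jkI_{j-k}(f_j)$, so
\begin{equation}\label{eq:Tk}
\E|T_k(w)|^2=\sum_{j=k}^4\frac1{k!}\binom jk\,j!\,|f_j|^2\leq4\|Y\|_2^2=4 .
\end{equation}
Let $S_u(x)=\max_{|h|^2\leq u}(\langle B(x),h^{\otimes3}\rangle-a(h))$. This is a continuous non-negative function of $x$, and $\E S_u(w)=\rho(u)$.

\subsubsection{The upper bound}

Fix $u\geq1$ and consider the closed set
\[
G=\{x\in\R^N;\ |T_k(x)|\leq6\text{ for }k=0,1,2,\text{ and }S_u(x)\leq6\theta(u)\}.
\]
By \eqref{eq:Tk} and Markov's inequality, $\gamma(G)\geq1-\frac39-\frac16=\frac12$. By the Gaussian isoperimetric inequality \cite{Ledoux}, the set of points $x+h$ with $x\in G$ and $|h|^2\leq u$ has measure at least $1-e^{-u/2}$. For such a point, the definition of $S_u$ applied to $-h$ gives $\langle B(x),h^{\otimes3}\rangle+a(h)\geq-S_u(x)$. Hence \eqref{eq:Taylor} yields $P(x+h)\geq-18u-6\theta(u)\geq-24\theta(u)$, and so
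\[
\P\big(Y_->24\theta(u)\big)\leq e^{-u/2},\qquad u\geq1 .
\]
Now let $u\geq2$. By \eqref{eq:scaling}, $\P(Y_->24\theta(u)\lambda^{3/2})\leq e^{-\lambda u/2}$ for all $\lambda\geq1$. With $m=3u/2$ and $\Gamma(m+1)\leq m^m$ we get
\[
\E\Big(\frac{Y_-}{24\theta(u)}\Big)^u\leq1+\int_1^\infty m\lambda^{m-1}e^{-\lambda u/2}\,d\lambda\leq1+\Gamma(m+1)\Big(\frac2u\Big)^m\leq1+3^m .
\]
Thus $\|Y_-\|_u\leq24(1+3^{3/2})\theta(u)\leq150\,\theta(u)$, which gives the right-hand inequality in \eqref{eq:two-sided}.

\subsubsection{The lower bound}

Fix $u\geq2$. Let $h=h(w)$ be a Borel choice of a maximizer in $S_u(w)$, and put
\[
\beta_3=\E\langle f_3,h^{\otimes3}\rangle,\qquad\beta_4=4\,\E\langle f_4,w\otimes h^{\otimes3}\rangle .
\]
Then $\rho(u)=\beta_3+\beta_4-\E a(h)$. Let $w'$ be an independent copy of $w$. For deterministic $\sigma,t\in\{-\frac12,\frac12\}$ define
\[
z=\sigma w+\tfrac{\sqrt3}2w',\qquad v=z+th(w).
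\]
The vector $z$ has law $\gamma$. Since $B(\cdot)$ is affine and $w'$ is centered and independent of $w$, we have $\E\langle B(z),h^{\otimes3}\rangle=\beta_3+\sigma\beta_4$. Choose $\sigma$ so that $|\beta_3+\sigma\beta_4|=|\beta_3|+\frac12|\beta_4|$, and then choose $t$ so that $t^3(\beta_3+\sigma\beta_4)\leq0$. This gives
\[
t^3\,\E\langle B(z),h^{\otimes3}\rangle+t^4\,\E a(h)\leq-\frac{\beta_3+\beta_4}{16}+\frac{\E a(h)}{16}=-\frac{\rho(u)}{16}.
\]
By \eqref{eq:Tk}, each of the three remaining terms in the expansion \eqref{eq:Taylor} of $P(z+th)$ has expectation at most $2u$. Therefore
\begin{equation}\label{eq:shifted}
\E P_-(v)\geq-\E P(v)\geq\frac{\rho(u)}{16}-6u .
\end{equation}

Next, write $v=\sigma w+\frac{\sqrt3}2(w'+\eta)$, where $\eta=2th(w)/\sqrt3$ depends only on $w$ and satisfies $|\eta|^2\leq u/3$. The Cameron-Martin formula, applied conditionally on $w$, gives
\[
\E P_-(v)=\E\big[P_-(z)L\big],\qquad L=\exp\big(\langle\eta,w'\rangle-\tfrac12|\eta|^2\big).
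\]
For $u'=u/(u-1)$ we have $\E[L^{u'}\mid w]=\exp(\frac12u'(u'-1)|\eta|^2)$, so that
\[
\|L\|_{u'}\leq\exp\Big(\frac u{6(u-1)}\Big)\leq e^{1/3}.
\]
By H\"older's inequality, $\E P_-(v)\leq e^{1/3}\|Y_-\|_u$. Together with \eqref{eq:shifted} this yields $\theta(u)\leq23\|Y_-\|_u+97u$, and the left-hand inequality in \eqref{eq:two-sided} follows.

\subsubsection{Passage to infinite dimension}

Let $Q_N$ be the orthogonal projection onto the span of $e_1,\ldots,e_N$, and let $Y_N=\sum_jI_j(Q_N^{\otimes j}f_j)$. Its quartic form is $a(Q_Nh)\geq0$. Denote by $B_N$ and $\rho_N$ the associated objects. The supremum defining $\rho_N$ is the same over $\HH$ and over $Q_N\HH$, and so
\[
|\rho_N(u)-\rho(u)|\leq u^{3/2}\,\E|B_N-B|+u^2\,|Q_N^{\otimes4}f_4-f_4|\longrightarrow0 .
\]
By \eqref{eq:hyper}, $Y_N\to Y$ in every $\Leb^u(\P)$. We apply \eqref{eq:two-sided} to $Y_N/\|Y_N\|_2$, whose function \eqref{eq:rho} is $\rho_N/\|Y_N\|_2$, and let $N\to\infty$. This proves \ref{B:1}.

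\subsubsection{Construction of the Bernstein function}

Let $g=\theta^{2/3}$. By \eqref{eq:scaling} and monotonicity, $g(v)\leq g(u)(1+v/u)$ for all $u,v>0$. The least concave majorant $\widetilde g$ of $g$ on $(0,\infty)$ thus satisfies $g\leq\widetilde g\leq2g$. Like every non-negative concave function on $(0,\infty)$, it can be written as
\[
\widetilde g(u)=\mathsf k+\mathsf du+\int_0^\infty(1\wedge uy)\,\Pi(dy)
\]
with $\mathsf k,\mathsf d\geq0$ and a measure $\Pi$ that integrates $1\wedge y$. Let $\phi$ be the Bernstein function with these characteristics. Since $\frac12(1\wedge x)\leq1-e^{-x}\leq1\wedge x$, we have $\frac12g\leq\phi\leq2g$. Together with \ref{B:1} this gives the first relation in \eqref{eq:comparison}. For $k\leq n$ we have $\frac kn\phi(n)\leq\phi(k)\leq\phi(n)$, whence
\[
e^{-n}\phi^n(n)\leq\prod_{k=1}^n\phi(k)\leq\phi^n(n).
\]
In view of \eqref{eq:BU}, this is the second relation. \qed

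\subsection{Proof of Theorem \ref{thm:density}}\label{subsec:proof-density}

\subsubsection{Proof of Theorem \ref{thm:density}\ref{D:1}}

Choose a unit vector $e$ with $a(e)>0$ and put $\xi=W(e)$. Expanding the kernels along the decomposition $\HH=\R e\oplus e^\perp$, we obtain $Y=R(\xi)$, where
\[
R(s)=a(e)s^d+\sum_{j=1}^dZ_js^{d-j}
\]
and each $Z_j$ is a constant or a Gaussian polynomial over $e^\perp$ of degree at most $j$. In particular the random polynomial $R$ is independent of $\xi$. Conditioning on $R$ shows that $Y$ has the density
\[
p(y)=\E\sum_{s\in\R:\,R(s)=y}\frac{e^{-s^2/2}}{\sqrt{2\pi}\,|R'(s)|}.
\]
The equation $R(s)=y$ has a real root with probability at least $\pi(y)$. Indeed, it always has one if $d$ is odd, and if $d$ is even it has one whenever $R(\xi)\leq y$.

Let $T=\max_j|Z_j|^{1/j}$. By \eqref{eq:hyper}, $\P(T>r)\leq Ce^{-cr^2}$ for $r\geq1$. Suppose that $r\geq1\vee|y|^{1/d}$ and $T\leq r$. Then every real root satisfies
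\[
a(e)|s|^d\leq r^d+\sum_{j=1}^dr^j|s|^{d-j},
\]
so that $|s|\leq Cr$ and $|R'(s)|\leq Cr^{d-1}$. It follows that
\[
p(y)\geq c\,e^{-Cr^2}\big(\pi(y)-Ce^{-cr^2}\big),\qquad r\geq1\vee|y|^{1/d}.
\]
There is nothing to prove if $\pi(y)=0$. Otherwise take $r^2=K(1+|y|^{2/d}-\log\pi(y))$. If the constant $K\geq1$ is large enough, the last bracket is at least $\pi(y)/2$ for all such $y$. This gives \eqref{eq:density}.

\subsubsection{Proof of Theorem \ref{thm:density}\ref{D:2}}

The function $\phi$ is concave and unbounded, since $\phi(u)\geq\frac12u^{2/3}$. It is therefore strictly increasing and $\varphi$ is well defined. The terms of the convergent series $\sum_n\phi^{-3/2}(n)$ decrease, so $n\phi^{-3/2}(n)\to0$. By \eqref{eq:comparison} and $\phi(2n)\leq2\phi(n)$, there are $c_0>0$ and $n_0$ such that
\begin{equation}\label{eq:doubling}
2c_0\phi^{3/2}(n)\leq\|Y_-\|_n\leq\|Y_-\|_{2n}\leq C\phi^{3/2}(n),\qquad n\geq n_0 .
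\end{equation}
The Paley-Zygmund inequality for $Y_-^n$ gives, for $n\geq n_0$,
\[
\P\big(Y\leq-c_0\phi^{3/2}(n)\big)\geq\P\big(Y_-^n\geq2^{-n}\E Y_-^n\big)\geq(1-2^{-n})^2\Big(\frac{\|Y_-\|_n}{\|Y_-\|_{2n}}\Big)^{2n}\geq e^{-Cn}.
\]
Given a large $x$, let $n=\lceil\varphi((x/c_0)^{2/3})\rceil$. Then $x\leq c_0\phi^{3/2}(n)$, so that $\pi(-x)\geq e^{-Cn}$. Moreover $\sqrt x\leq Cn$, because $\phi(n)\leq n\phi(1)$. Now \eqref{eq:density} gives $p(-x)\geq e^{-Cn}$, which implies \eqref{eq:density-left}. \qed

\subsection{Proofs for Section \ref{subsec:classification}}\label{subsec:proof-main}

We need a sufficient condition for determinacy when the two tails are very different. The following statement is a version, in terms of moments, of Volberg's theorem on asymmetric weights \cite{Volberg}. The approach to that theorem through the transform with kernel $\cos(s\sqrt x)$ is due to Sodin \cite{Sodin}, who derived it from a uniqueness theorem of Vul. We include a proof of the form that we use.

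\begin{proposition}\label{prop:Volberg}
Let $X$ be a real random variable with $\E e^{b\sqrt{|X|}}<\infty$ for some $b>0$. Suppose that $\|X_-\|_n\leq\Theta(n)$ for all integers $n\geq2$, where $\Theta$ is positive and non-decreasing, $\Theta(n)/n^2$ is non-increasing, and $\sum_n1/\Theta(n)=\infty$. Then $X$ is determinate.
\end{proposition}

\begin{proof}
Let $\epsilon=1/(2e)$ and $s_n=\epsilon n/\sqrt{\Theta(n)}$. For integers $k\geq0$ and $n\geq2$,
\[
\E X_-^{k/2}\leq\Theta(n\vee k)^{k/2}\leq\Big(\sqrt{\Theta(n)}\,\frac{n\vee k}n\Big)^k .
\]
Using $k^k\leq e^kk!$ we obtain
\begin{equation}\label{eq:mgf}
\E e^{s_n\sqrt{X_-}}\leq\sum_{k=0}^\infty\frac{(\epsilon(n\vee k))^k}{k!}\leq e^{\epsilon n}+2\leq3e^{\epsilon n}.
\end{equation}
The sequence $(s_n)$ is unbounded, since otherwise $\sum_n1/\Theta(n)$ would converge. Hence $\sqrt{X_-}$ has exponential moments of all orders.

Let $\mu$ be the law of $X$, and let $g\in\Leb^2((1+x^2)\mu(dx))$ be real and orthogonal to all polynomials. By Riesz's theorem it suffices to show that the signed measure $\tau(dx)=g(x)(1+x^2)\mu(dx)$ is zero. All moments of $\tau$ vanish. Two applications of the Cauchy-Schwarz inequality give, for measurable $\psi\geq0$,
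\begin{equation}\label{eq:CS}
\int\psi\,d|\tau|\leq C\|\psi(X)\|_4 .
\end{equation}

Consider the entire function $c_s(x)=\cos(s\sqrt x)=\sum_{k\geq0}(-s^2x)^k/(2k)!$. For fixed $z$ with $\Im z>0$, put
\[
F(z)=\int\frac{\tau(dx)}{x-z},\qquad\Psi(s)=\int\frac{c_s(x)-c_s(z)}{x-z}\,\tau(dx).
\]
We have $|c_s(x)|\leq e^{|\Im s|\sqrt x}$ for $x\geq0$, and $|c_s(x)|\leq e^{|s|\sqrt{|x|}}$ for all real $x$. By \eqref{eq:mgf} and \eqref{eq:CS}, $\Psi$ is analytic in the strip $|\Im s|<b/4$. For $|s|<b/4$ the power series may be integrated term by term. Each $(x^k-z^k)/(x-z)$ is a polynomial in $x$, so $\Psi(s)=0$ for these $s$, and hence throughout the strip. In particular,
\begin{equation}\label{eq:identity}
c_s(z)F(z)=\int\frac{c_s(x)}{x-z}\,\tau(dx),\qquad s\in\R .
\end{equation}

Take $s=s_n/4$ and $z=-y+i$ with $y\geq4\Theta(n)$. For real $x$ we have $|c_s(x)|\leq e^{s\sqrt{x_-}}$ and $|x-z|\geq1$. By \eqref{eq:mgf} and \eqref{eq:CS}, the right-hand side of \eqref{eq:identity} is at most $Ce^{\epsilon n/4}$ in modulus. On the other hand $\Re\sqrt{y-i}\geq\sqrt y$, so that
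\[
|c_s(z)|=|\cosh(s\sqrt{y-i})|\geq\sinh(s\sqrt y)\geq\sinh(\epsilon n/2).
\]
Therefore $|F(-y+i)|\leq Ce^{-\epsilon n/4}$, with $C$ independent of $n$ and $y$. Since $F$ is bounded on $\{\Im z\geq1\}$, we conclude that
\[
\log|F(-y+i)|\leq C-\tfrac\epsilon4N(y),\qquad N(y)=\#\{n\geq2;\ 4\Theta(n)\leq y\},\qquad y>0 .
\]
Now $\int_1^\infty N(y)y^{-2}dy=\sum_{n\geq2}(1\vee4\Theta(n))^{-1}=\infty$, and so
\[
\int_\R\frac{\log|F(x+i)|}{1+x^2}\,dx=-\infty .
\]
A bounded analytic function on a half-plane whose logarithmic integral along the boundary diverges is identically zero, see \cite[Chapter III]{Koosis}. Hence $F$ vanishes on $\{\Im z>1\}$, and therefore on $\{\Im z>0\}$. As $\tau$ is real, the Stieltjes inversion formula gives $\tau=0$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}\ref{main:1} and \ref{main:2}}

If $d\leq2$, then $\|Y\|_n\leq Cn$ by \eqref{eq:hyper}. Both series diverge and Carleman's criterion applies.

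For the other cases we record a consequence of Theorem~\ref{thm:density}\ref{D:1}. Suppose that $a$ takes a positive value, and let $y_0$ be a median of $Y$. Then $\pi(y)\geq\frac12$ for $y\geq y_0$, so that
\begin{equation}\label{eq:right}
p(y)\geq c\exp\big(-C|y|^{2/d}\big),\qquad y\geq y_0 .
\end{equation}
Integrating $y^np(y)$ over $[n^{d/2},n^{d/2}+1]$ shows that $\|Y_+\|_n\geq cn^{d/2}$ for large $n$. Thus
\begin{equation}\label{eq:sigma-plus}
\Sigma_+(Y)<\infty\qquad\text{if }d\geq3\text{ and }a\text{ takes a positive value}.
\end{equation}
Under the assumptions of \ref{main:2} the form $a$ takes both signs, so these facts apply to $Y$ and to $-Y$. Both series converge, and the bound \eqref{eq:right} holds almost everywhere on $\R$. Since $2/d<1$, condition \eqref{eq:Krein} holds and $Y$ is indeterminate.

\subsubsection{Proof of Theorem \ref{thm:main}\ref{main:4}}

After a change of sign we may assume that $a$ takes a positive value. Put $\beta=2/d<\frac12$. By \eqref{eq:right} there are $c_1,C_1>0$ with $p(y_0+x)\geq c_1e^{-C_1x^\beta}$ for $x>0$. We use Stieltjes' classical perturbation. Let $\zeta=C_1(1-i\tan\pi\beta)$, so that $\arg\zeta=-\pi\beta$. For each integer $n\geq0$ the number
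\[
\int_0^\infty x^ne^{-\zeta x^\beta}dx=\frac1\beta\,\Gamma\Big(\frac{n+1}\beta\Big)\zeta^{-(n+1)/\beta}
\]
is real. Hence the non-zero function $k(x)=c_1\Im(e^{-\zeta x^\beta})\mathbf 1_{\{x>0\}}$ has vanishing moments, and $|k(y-y_0)|\leq p(y)$. It follows that $p(y)+k(y-y_0)$ is a different probability density with the same moments as $p$.

\subsubsection{Proof of Theorem \ref{thm:main}\ref{main:3}}

We have $\Sigma_+(Y)<\infty$ by \eqref{eq:sigma-plus}. The four conditions are unchanged when $Y$ is multiplied by a positive constant, so we assume that $\|Y\|_2=1$. Let $\phi$ be given by Theorem~\ref{thm:Bernstein}. Then \ref{eq:c} is equivalent to $\sum_n\phi^{-3/2}(n)=\infty$.

Suppose first that this series diverges. By \eqref{eq:comparison}, $\|Y_-\|_n\leq\Theta(n)$ with $\Theta=C\phi^{3/2}$, and \ref{eq:b} follows. The function $\Theta$ is non-decreasing, and $\Theta(n)/n^2$ is non-increasing because $\phi(n)/n$ is. By \eqref{eq:hyper}, $\E e^{b\sqrt{|Y|}}<\infty$ for some $b>0$. Proposition~\ref{prop:Volberg} now gives \ref{eq:a}, and \ref{eq:d} follows from Krein's criterion.

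Suppose next that the series converges. By \eqref{eq:doubling}, $\Sigma_-(Y)<\infty$ and $Y$ is unbounded below. Hence $\pi(y)>0$ for all $y$, and \eqref{eq:density} shows that $p$ is bounded away from zero on compact sets. In view of \eqref{eq:right} and \eqref{eq:density-left}, condition \eqref{eq:Krein} holds once the integral below is finite. Setting $\varphi=0$ on $[0,\phi(0)]$ and using Tonelli's theorem, we find
\[
\int_1^\infty\frac{\varphi(Cx^{2/3})}{x^2}\,dx=\int_0^\infty\min\Big(1,\frac{C^{3/2}}{\phi^{3/2}(u)}\Big)du<\infty .
\]
So \eqref{eq:Krein} holds and $Y$ is indeterminate. Thus \ref{eq:a}, \ref{eq:b} and \ref{eq:d} all fail. This proves \ref{main:3}, and the first assertion of the theorem follows from \ref{main:1}--\ref{main:4}. \qed

\subsubsection{Proof of Corollary \ref{cor:finite}}

Let $Y=P(w)$ and $d=\deg P$. By Theorem~\ref{thm:main} and symmetry, it is enough to show that $\Sigma_-(Y)=\infty$ if and only if $P(x)/(1+|x|^2)$ is bounded below. If it is bounded below, then $\|Y_-\|_n\leq C\|1+|w|^2\|_n\leq Cn$, and the series diverges.

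Otherwise, let $m(r)=-\min_{|x|\leq r}P(x)$. The ratio $m(r)/r^2$ is unbounded above as $r\to\infty$. By the Tarski-Seidenberg theorem $m$ is semialgebraic, and a semialgebraic function which does not vanish for large $r$ is asymptotic to a constant times a rational power of $r$, see \cite[Appendix A.2]{Hormander}. Thus $m(r)\sim cr^\beta$ for some $\beta>2$. For $r\geq1$ we have $|\nabla P|\leq Cr^{d-1}$ on the ball of radius $r+1$. Hence $P\leq-m(r)+C$ on the ball of radius $r^{1-d}$ centered at a minimizer. This ball has Gaussian measure at least $e^{-Cr^2}$. Taking $r=\sqrt n$ gives $\|Y_-\|_n\geq cn^{\beta/2}$ for large $n$, so $\Sigma_-(Y)<\infty$. \qed

\subsubsection{Proof of Corollary \ref{cor:Hermite}}

Theorem~\ref{thm:main} settles every $q\neq4$. Let $q=4$, so that $\frac38<\alpha<\frac12$ in \eqref{eq:Hermite}. We show that $a\geq0$ and $\rho(u)\leq Cu$, which gives determinacy by Theorem~\ref{thm:main}\ref{main:3}.

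For $\psi\in\Leb^2[0,1]$ let $K\psi(y)=\int_0^1(t-y)_+^{\alpha-1}\psi(t)\,dt$ and $X(\psi)=W(K\psi)$. A beta integral gives
\begin{equation}\label{eq:cov}
\E X(\psi)^2=|K\psi|^2=C\int_0^1\!\!\int_0^1\psi(s)\psi(t)|t-s|^{2\alpha-1}ds\,dt ,
\end{equation}
so $K$ is bounded from $\Leb^2[0,1]$ to $\Leb^2(\R)$. Let $h$ be continuous with compact support and put
\[
g(t)=\int_\R(t-y)_+^{\alpha-1}h(y)\,dy .
\]
The function $g$ is continuous, and by Fubini's theorem
\[
a(h)=\int_0^1g^4(t)\,dt,\qquad\langle B,h^{\otimes3}\rangle=4X(g^3)\quad\text{a.s.}
\]
By density, $a\geq0$ on $\HH$. Since $g|_{[0,1]}=K^*h$, we have $\|g\|_{\Leb^2[0,1]}\leq C|h|$. For $\delta>0$, Young's convolution inequality gives
\[
\|g(\cdot+\delta)-g\|_{\Leb^2(\R)}\leq|h|\int_\R\big|(t+\delta)_+^{\alpha-1}-t_+^{\alpha-1}\big|\,dt=\frac2\alpha\,\delta^\alpha|h| .
\]

For a dyadic interval $I\subset[0,1]$, let $\chi_I$ be equal to $1$ on the left half of $I$, to $-1$ on the right half, and to $0$ elsewhere. The Haar expansion of $g^3$ gives, with convergence in $\Leb^2(\P)$,
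\[
X(g^3)=X(1)\int_0^1g^3+\sum_{j\geq0}\ \sum_{|I|=2^{-j}}2^jX(\chi_I)\int_Ig^3\chi_I .
\]
We bound the coefficients with the Cauchy-Schwarz inequality. First, $|\int_0^1g^3|\leq C\sqrt{a(h)}\,|h|$. Next, with $\delta=2^{-j-1}$ and the inequality $|x^3-y^3|\leq\frac32|x-y|(x^2+y^2)$,
\[
\sum_{|I|=2^{-j}}\Big|\int_Ig^3\chi_I\Big|\leq\int_0^{1-\delta}|g^3(t+\delta)-g^3(t)|\,dt\leq C2^{-j\alpha}\sqrt{a(h)}\,|h| .
\]
Let $M_j=\max_{|I|=2^{-j}}2^j|X(\chi_I)|$. By \eqref{eq:cov}, this is the largest modulus of $2^j$ centered Gaussian variables with standard deviations at most $C2^{j(1/2-\alpha)}$. Hence $\|M_j\|_2\leq C\sqrt{j+1}\,2^{j(1/2-\alpha)}$. As $\alpha>\frac14$, the variable
\[
\Xi=C\Big(|X(1)|+\sum_{j\geq0}2^{-j\alpha}M_j\Big)
\]
is square integrable, and it does not depend on $h$. We have shown that $|X(g^3)|\leq\Xi\sqrt{a(h)}\,|h|$ almost surely, and therefore
\[
\langle B,h^{\otimes3}\rangle-a(h)\leq4\,\Xi\sqrt{a(h)}\,|h|-a(h)\leq4\,\Xi^2|h|^2 .
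\]
Almost surely this holds simultaneously for a countable dense set of functions $h$, and by continuity for all $h\in\HH$. Hence $\rho(u)\leq4u\,\E\,\Xi^2$, as required. \qed

\end{document}
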